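# REGULARITY OF RADICALS: SHORT PROOFS FOR CURVES AND SURFACES

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

Ravi [R] asked whether the radical of a homogeneous ideal can have larger Castelnuovo-Mumford regularity than the ideal itself. Chardin and D'Cruz [CD] showed that it can. They gave curves in $\mathbf P^3$ and $\mathbf P^4$ for which the growth is quadratic and cubic. They also gave an irreducible surface in $\mathbf P^5$ for which deleting an embedded line raises the regularity and lowers the depth. Their proofs use an explicit free resolution in $\mathbf P^3$, a long computation of a Hilbert function in $\mathbf P^4$, and *Macaulay 2*, in characteristics $0$ and $101$, for the surface.

We prove these three results by hand, over any field. In each case we divide a module spanned by monomials by one variable and read the regularity from the monomials that remain. For the curves we recover the exact values, apart from one case in which the stated value is incorrect. For the surface we use a new family of examples, in which the growth is also quadratic. The results of [CD] on canonical modules are not discussed.

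The curves of [CD] were taken up again in [CF] and [CMT]. The first paper extends them to higher codimension, where it obtains lower bounds from a minimal generator; for exact values it quotes [CD] and [BCFH]. The second treats the union of the monomial curve in $\mathbf P^3$ with one line. The result closest to our Lemma 2.1 is the formula of Gimenez and González-Sánchez [GG, 3.7] for the regularity of a monomial curve. Our lemma is a variant for ideals in its coordinate ring, and the idea of decomposing over a Noether normalization goes back at least to [HS].

Our surfaces are given by Rees algebras, which were used to produce primes of large regularity in [CCMPV]. We combine the substitution $(x,y)\mapsto(x^m,y^m)$, already visible in the curves of [CD], with the classical fact that $(s^4,s^3t,st^3,t^4)$ is not Ratliff-Rush closed. None of the results just quoted is used in the proofs.

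## 1. Statements and general setting

Let $k$ be any field. We write $R$ for the coordinate ring of the ambient projective space and $\mathfrak m$ for its homogeneous maximal ideal. The monomial curve of degrees $(a_1,\dots,a_r)$ is the closure of the image of $w\mapsto(1:w^{a_1}:\dots:w^{a_r})$.

**Theorem 1.1.**

(1) *For $m,n\ge1$, the ideal $I_{m,n}:=(x^mt-y^mz,\ z^{n+2}-xt^{n+1})$ of $k[x,y,z,t]$ satisfies*
$$\operatorname{reg}I_{m,n}=m+n+2,\qquad \operatorname{reg}\sqrt{I_{m,n}}=mn+2 .$$

(2) *For $m\ge1$ and $n\ge3$, let $\mathcal C$ be the monomial curve of degrees $(1,mn^2,mn(n+1),m(n+1)^2)$, and let $J_{m,n}\subset k[x,y,z,u,v]$ be the ideal*
$$(y^mu^2-x^mzv,\ \ z^{n+1}-xu^n,\ \ u^{n+1}-xv^n,\ \ y^mv^n-x^{m-1}zu^{n-1}v).$$
*Then $\operatorname{reg}J_{m,n}=m+2n+1$ and $\operatorname{reg}I_{\mathcal C}=mn^2$. Moreover,*
$$\operatorname{reg}\sqrt{J_{m,n}}=m(n^2-2n-1)+1\quad\text{for } n\ge4,$$
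*while $4m+1\le\operatorname{reg}\sqrt{J_{m,3}}\le 4m+3$.*

(3) *For $m,n\ge2$, there are a reduced irreducible surface $\mathcal S\subset\mathbf P^5$ and a scheme $\mathcal S'$ supported on $\mathcal S$, equal to $\mathcal S$ outside one line, such that*
$$\operatorname{reg}I_{\mathcal S'}\le m+n<mn+1\le\operatorname{reg}I_{\mathcal S},\qquad \operatorname{depth}R/I_{\mathcal S'}\ge2>1=\operatorname{depth}R/I_{\mathcal S}.$$

Part (1) is [CD, 2.4], and part (3) is a quantitative form of [CD, 1.3]. Part (2) gives the regularities in [CD, 2.5]. There the formula for the radical is also asserted for $n=3$, where it would give $2m+1$; our lower bound shows that this case has to be excluded.

We use the Hilbert-Burch theorem and the following standard facts on finitely generated graded modules (see [E]).

- If $f$ is a form that is a nonzerodivisor on $M$, then $\operatorname{reg}M/fM=\operatorname{reg}M+\deg f-1$ and $\operatorname{depth}M/fM=\operatorname{depth}M-1$.
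- Regularity and depth may be computed over any subring generated by variables over which $M$ is finite.
- If $0\to M'\to M\to M''\to0$ is exact, then
$$\operatorname{reg}M\le\max\{\operatorname{reg}M',\operatorname{reg}M''\},\qquad \operatorname{reg}M''\le\max\{\operatorname{reg}M,\operatorname{reg}M'-1\},$$
and $\operatorname{depth}M\ge\min\{\operatorname{depth}M',\operatorname{depth}M''\}$.

## 2. The examples built from curves

Let $\mathcal C$ be a monomial curve of degrees $1=a_1<\dots<a_r=d$. Its coordinate ring is
$$A=k[X,Xw^{a_1},\dots,Xw^{a_r}]\subset k[X,w].$$
We say that $X^iw^e$ has *degree* $i$ and *weight* $e$. Set $x:=X$, $y:=Xw$ and $v:=Xw^d$, so that $A$ is finite over $k[x,v]$.

Let $M\ne0$ be an ideal of $A$ generated by monomials. Since $y$ has weight one, the weights occurring in $M$ are all the integers $e\ge p$, for some $p$. Let $\ell(e)$ be the least degree of a monomial of weight $e$ in $M$.

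**Lemma 2.1.** *Let $E\ge p+d$. Assume that every monomial of $M$ outside $xM\cup vM$ has weight less than $E+d$. Then*
$$\max_{p\le e<p+d}\ell(e)\ \le\ \operatorname{reg}M\ \le\ \max_{p\le e<E}\ell(e).$$

*Proof.* We have $\operatorname{reg}M=\operatorname{reg}M/xM$. The monomials $\mu_e:=X^{\ell(e)}w^e$, $e\ge p$, form a basis of $M/xM$. In this quotient $v\mu_e=\mu_{e+d}$ if $\ell(e+d)=\ell(e)+1$. Otherwise $\ell(e+d)\le\ell(e)$ and $v\mu_e=0$.

Hence $M/xM$ is a direct sum of cyclic $k[v]$-modules, each spanned by a string $\mu_e,\mu_{e+d},\dots$. The regularity of a finite string is the degree of its last term, and that of an infinite string is the degree of its first term.

Each $\mu_e$ with $e<p+d$ begins a string, which gives the lower bound. If $e\ge E$, then $\mu_{e+d}\in vM$ by hypothesis, so $\mu_{e+d}=v\mu_e$. Thus every finite string ends in weight less than $E$. Finally, if a string begins in weight $e\ge p+d$, then another one ends in weight $e-d$, and $\ell(e)\le\ell(e-d)$. The upper bound follows. $\square$

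**Lemma 2.2.** *If $R/\mathfrak b$ is Cohen-Macaulay of dimension two and $M:=\mathfrak bA\neq0$, then*
$$\operatorname{reg}(I_{\mathcal C}\cap\mathfrak b)=\max\{\operatorname{reg}M+1,\ \operatorname{reg}\mathfrak b\}.$$

*Proof.* The sequence $0\to M\to R/(I_{\mathcal C}\cap\mathfrak b)\to R/\mathfrak b\to0$ is exact. It stays exact after applying any $H^i_{\mathfrak m}$, because $H^i_{\mathfrak m}(R/\mathfrak b)=0$ for $i\ne2$ and $H^3_{\mathfrak m}(M)=0$. $\square$

Zero sets below are taken over the algebraic closure of $k$.

**Example 2.3** (proof of Theorem 1.1 (1)). Let $I:=I_{m,n}$, and let $\mathcal C$ have degrees $(1,p,d)$, with $p:=m(n+1)$ and $d:=p+m$. Here $t$ plays the role of $v$.

The ideal $I$ is contained in $I_{\mathcal C}\cap(z,xt)$. At a zero of $I$ with $x=0$ we have $z=0$. At a zero with $x=1$ we have $t=y^mz$ and $z^{n+1}(z-y^p)=0$. Therefore
$$\sqrt I=I_{\mathcal C}\cap(z,xt).$$
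In particular $I$ is a complete intersection, and its regularity is $m+n+2$. By Lemma 2.2, it remains to prove that $M:=(z,xt)A$ has regularity $mn+1$.

A monomial of $M$ outside $xM\cup tM$ has the form $z\cdot y^bz^c$ or $xt\cdot y^bz^c$. In both cases $b<p$, since $y^p=x^{p-1}z$. In the first case $c\le n$, since $z^{n+2}=xt^{n+1}\in tM$. In the second case $c=0$, since $xtz\in xM$. So the weight is less than $E:=(n+2)p$. As $E\ge p+d$, Lemma 2.1 applies.

For $p\le e<E$, write $e=jp+im+b$ with $1\le j\le n+1$, $0\le i\le n$ and $0\le b<m$. Then $M$ contains the following monomial of weight $e$:

- if $i<j$, the monomial $z^{j-i}t^iy^b$, of degree at most $m+n\le mn+1$;
- if $i\ge j$, the monomial $xt^jy^{(i-j)m+b}$, of degree at most $mn+m-j(m-1)\le mn+1$.

On the other hand, up to a power of $x$, every monomial of weight $2p-1$ in $M$ is $zy^{p-1}$ or $xty^{mn-1}$. Hence $\ell(2p-1)=mn+1$. Since $2p-1<p+d$, Lemma 2.1 gives $\operatorname{reg}M=mn+1$. $\square$

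**Example 2.4** (proof of Theorem 1.1 (2)). Let $J:=J_{m,n}$. The weights of $z,u,v$ are
$$p:=mn^2,\qquad q:=mn(n+1),\qquad d:=m(n+1)^2 .$$
Set $\delta:=d-q=m(n+1)$, and note that $q-p<\delta$ and $d<2p$.

*The ideal and its radical.* We have $J\subset I_{\mathcal C}\cap(z,u,v)$. The zeros of $J$ are found as in [CF, 2.1]. If $x=0$, then $u=z=yv=0$, so the point lies on the line $z=u=v=0$ or is $(0:0:0:0:1)\in\mathcal C$. If $x=1$, then $z,u,v$ are all zero or all nonzero. In the latter case $y^{mn}=(zv/u^2)^n=u/z$ and $z=(u/z)^n$, whence $(z,u,v)=(y^p,y^q,y^d)$. Therefore
$$\sqrt J=I_{\mathcal C}\cap(z,u,v).$$

Now $J$ is generated by $f:=z^{n+1}-xu^n$ and the ideal $D$ of maximal minors of
$$\begin{pmatrix}x&y^m&u^{n-1}\\ u^2&x^{m-1}zv&v^n\end{pmatrix}.$$
Since $J$ has codimension three, $D$ has codimension two. By Hilbert-Burch, $R/D$ is Cohen-Macaulay and the syzygies of $D$ have degrees $m+n+1$ and $m+n+2$. So $f$ is a nonzerodivisor on $R/D$, and $\operatorname{reg}J=\operatorname{reg}D+n=m+2n+1$.

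Set $M:=(z,u,v)A$. By Lemma 2.2, $\operatorname{reg}\sqrt J=\operatorname{reg}M+1$.

*Lower bound.* A monomial of $M$ of weight less than $2p$ has exactly one factor among $z,u,v$. Thus $\ell(2p-1)=2p-d$ and $\ell(d-1)=\delta$, these values being attained by $vy^{2p-1-d}$ and $uy^{\delta-1}$. Lemma 2.1 will therefore give
$$\operatorname{reg}M\ge\max\{\delta,\ 2p-d\}.\tag{a}$$

*Upper bound.* We can pass from $z^j$ to $v^j$ by repeatedly replacing one $z$ by $u$ or one $u$ by $v$. Each step raises the weight by at most $\delta$. Multiplying these monomials by $1,y,\dots,y^{\delta-1}$ shows that
$$\ell(e)\le j+\delta-1\qquad\text{for } jp\le e<jd+\delta .$$
For $j\ge1$ and $jd\le e<(j+1)p$, the monomial $v^jy^{e-jd}$ gives
$$\ell(e)\le p-1-j(d-p-1)\le2p-d.$$
So, for every $h\ge1$,
$$\ell(e)\le\max\{h+\delta-1,\ 2p-d\}\qquad\text{for } p\le e<hd+\delta.\tag{b}$$

A monomial of $M$ outside $xM\cup vM$ has the form $y^bv$ or $y^bz^cu^g$. The monomials $y^p$, $z^{n+1}$, $u^{n+1}$ and $y^mu^2$ all lie in $xM$. Hence $b<p$ and $c,g\le n$, and $b<m$ if $g\ge2$. The weight is therefore less than $m+np+nq$ if $g\ge2$, and less than $(n+1)p+q=nd$ in the other cases. Since
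$$nd\le m+np+nq=m(2n^3+n^2+1)\le m(2n^3+2n^2-n-1)=(2n-2)d+\delta,$$
Lemma 2.1 applies with $E=hd+\delta$ and $h=2n-3$. We obtain (a) and, by (b),
$$\operatorname{reg}M\le\max\{2n-4+\delta,\ 2p-d\}.\tag{c}$$

*Conclusion.* For $n=3$, (a) and (c) read $4m\le\operatorname{reg}M\le4m+2$. For $n\ge4$ they give $\operatorname{reg}M=2p-d=m(n^2-2n-1)$ as soon as $m(n^2-3n-2)\ge2n-4$. This inequality fails only for $(m,n)=(1,4)$.

In that case $(p,q,d,\delta)=(16,20,25,5)$ and $zu^3=yv^3\in vM$, so $c=0$ whenever $g\ge3$. All the weights above are then at most $104<4d+\delta$. We may take $h=3$, and (b) gives $\operatorname{reg}M\le7=2p-d$, as required.

Finally, $A/M=k[x,y]/(y^p)$ has regularity $p-1$, and $\operatorname{reg}M\le p-1$ by (c). The sequence $0\to M\to A\to A/M\to0$ yields $\operatorname{reg}A=p-1$, that is, $\operatorname{reg}I_{\mathcal C}=mn^2$. $\square$

## 3. A surface with an embedded line

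**Example 3.1** (proof of Theorem 1.1 (3)). Let $m,n\ge2$, and set $d:=n+2$, $s:=x^m$, $t:=y^m$. Consider the ideal
$$\mathfrak a:=(s,t)(s^{n+1},t^{n+1})\subset k[x,y]$$
and its Rees algebra $A:=\bigoplus_{j\ge0}\mathfrak a^jT^j$. It is generated by $x$, $y$ and
$$z_0=s^{n+2}T,\qquad z_1=s^{n+1}tT,\qquad z_2=st^{n+1}T,\qquad z_3=t^{n+2}T .$$
With $\deg T:=1-md$, it is a standard graded domain of dimension three. Hence $A=R/P$, where $R=k[x,y,z_0,\dots,z_3]$ and $P$ is the ideal of a reduced irreducible surface $\mathcal S\subset\mathbf P^5$.

The ideal $L:=(z_0,\dots,z_3)$ of $R$ defines a line. It contains $P$, because $A/LA=k[x,y]$. Set
$$I:=P\cap L^n .$$
The scheme $\mathcal S'$ defined by $I$ is supported on $\mathcal S$ and equals $\mathcal S$ outside this line.

*The reduced surface.* Let $\theta:=(xy)^{m(n+1)-1}T$, a monomial of degree $mn-1$. It is not in $A$, since every generator of $\mathfrak a$ is divisible by $s^{n+1}$ or $t^{n+1}$.

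However, $\mathfrak m\theta\subset A$. Indeed, $x\theta\in z_1k[x,y]$. Moreover $\theta\in s^nt^nT\,k[x,y]$, and
$$s^nt^nT\cdot z_0=t^{n-2}z_1^2,\qquad s^nt^nT\cdot z_1=s^{n-2}z_0z_2 .$$
The variables $y,z_3,z_2$ are handled by symmetry.

Thus $x\theta$ is a nonzero socle element of $A/xA$ of degree $mn$. It follows that $\operatorname{depth}A=1$ and $\operatorname{reg}P\ge mn+1$.

*The thickened surface.* There is an exact sequence
$$0\to N\to R/I\to R/L^n\to0,\qquad N:=L^nA=\bigoplus_{j\ge n}\mathfrak a^jT^j .$$
The module $R/L^n$ is free over $k[x,y]$, with generators of degree less than $n$. So it suffices to prove that
$$\operatorname{depth}N\ge2\qquad\text{and}\qquad\operatorname{reg}N\le m+n-1.$$
Then $I$ is saturated, so $I=I_{\mathcal S'}$, and $I$ satisfies the stated bounds.

For $j\ge n$, the integers $\alpha+(n+1)\beta$ with $0\le\alpha,\beta\le j$ fill the interval $[0,dj]$. Hence $\mathfrak a^j=(s,t)^{dj}$, and $N$ has as a basis the monomials
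$$x^ay^bT^j\qquad\text{with } j\ge n\ \text{ and }\ \lfloor a/m\rfloor+\lfloor b/m\rfloor\ge dj .$$
Those lying in $z_3N$ are exactly the ones with $j>n$ and $b\ge md$. The remaining ones form a basis of $N/z_3N$, and we divide them into two groups.

- The monomials with $b\ge md$, hence $j=n$, span a submodule $N'$ of $N/z_3N$ that is killed by $L$. It is the $k[x,y]$-module $t^d(s,t)^{d(n-1)}T^n$. Its generators have degree $n$, and the syzygies between consecutive generators, of degree $n+m$, complete its minimal resolution. So $N'$ has depth $1$ and regularity $m+n-1$.

- The monomials with $b<md$ form a basis of $(N/z_3N)/N'$. This module is free over $k[x,z_0]$ on the elements $s^{dn-\lfloor b/m\rfloor}y^bT^n$, $0\le b<md$. Their degrees are $n+b-m\lfloor b/m\rfloor$. So it has depth $2$ and regularity $m+n-1$.

Therefore $N/z_3N$ has depth at least $1$ and regularity at most $m+n-1$. Since $z_3$ is a nonzerodivisor on $N$, both bounds for $N$ follow. $\square$

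## References

[BCFH] H. Bresinsky, F. Curtis, M. Fiorentini, L. T. Hoa, *On the structure of local cohomology modules for monomial curves in $\mathbf P^3_K$*, Nagoya Math. J. 136 (1994), 81–114.

[CCMPV] G. Caviglia, M. Chardin, J. McCullough, I. Peeva, M. Varbaro, *Regularity of prime ideals*, Math. Z. 291 (2019), 421–435.

[CD] M. Chardin, C. D'Cruz, *Castelnuovo-Mumford regularity: examples of curves and surfaces*, J. Algebra 270 (2003), 347–360. Statements and numbering are quoted from the October 2002 version, arXiv:math/0210270.

[CF] M. Chardin, A. L. Fall, *Sur la régularité de Castelnuovo-Mumford des idéaux, en dimension 2*, arXiv:math/0503740.

[CMT] M. Chardin, N. C. Minh, N. V. Trung, *On the regularity of products and intersections of complete intersections*, arXiv:math/0503157.

[E] D. Eisenbud, *Commutative algebra with a view toward algebraic geometry*, Graduate Texts in Mathematics 150, Springer, 1995.

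[GG] P. Gimenez, M. González-Sánchez, *Castelnuovo-Mumford regularity of projective monomial curves via sumsets*, arXiv:2304.10989.

[HS] L. T. Hoa, J. Stückrad, *Castelnuovo-Mumford regularity of simplicial toric rings*, J. Algebra 259 (2003), 127–146.

[R] M. S. Ravi, *Regularity of ideals and their radicals*, Manuscripta Math. 68 (1990), 77–87.
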